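\documentclass[reqno,10pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title[The equilibrium surface of the Random Average Process]
{A short proof of the scaling limit of the equilibrium surface of the Random Average Process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fontes, Pent\'on Machado and Zuazn\'abar proved that the equilibrium surface reached by the
Random Average Process from an inclined plane has Gaussian scaling limits in dimensions one and
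two. We give a short, self-contained proof. It rests on one inequality for characteristic
functions, which covers both dimensions and all finite dimensional distributions at once. The
same inequality gives tightness in dimension one, so the convergence to Brownian motion holds in
the space of continuous paths. In dimension two we also correct the limiting covariance at some
exceptional pairs of points.
\end{abstract}

\maketitle

\section{Introduction}

In the Random Average Process (RAP) of Ferrari and Fontes~\cite{FF}, each height of a surface over
$\Z^d$ is replaced, at each time step, by a random convex combination of the heights around it.
They showed that a surface started from an inclined plane, and seen from the height at the origin,
converges in law. Fontes, Pent\'on Machado and Zuazn\'abar~\cite{FPZ} found the scaling limits of
this equilibrium surface for $d=1,2$, in the sense of finite dimensional distributions. The purpose
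of this paper is to give a simpler proof of their theorems.

The proof in~\cite{FPZ}, the only one we know of, writes the height at $x$ as a series of
martingale differences and cuts the series at time $A|x|^2$. The variance of the truncated sum is
found by Tauberian theorems and hitting time asymptotics, separately in each dimension. A
martingale Central Limit Theorem is then applied, which requires a uniform estimate on truncated
Green's functions and a case analysis of fourth order terms. Finally the truncation is removed, and
the steps are repeated for linear combinations of heights.

We do not cut the series. A linear combination of height differences corresponds to a signed
measure of total mass zero, which the dual dynamics moves around. At any time, the variance that
the martingale has yet to produce is exactly a constant times the Coulomb energy of the current
measure. If we add to the martingale a Gaussian variable with that variance, the characteristic
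function of the sum changes only at third order in each step. Adding up these changes proves the
theorems. The resulting bound also gives tightness for $d=1$, which was left open in~\cite{FPZ}.

Several ingredients come from earlier work. The time reversal, the martingale and the expression of
the variance through a potential kernel are from~\cite{FF}; we derive them again, so that no result
of~\cite{FF} or~\cite{FPZ} is used. The idea that bounded increments of a Green's function control
the conditional variance is in the proof of Theorem~4.1 of~\cite{FF} and in Lemma~2 and the
appendix of~\cite{FPZ}; our Lemma~\ref{lem_bounds} is its counterpart. The Fourier expression of the
constant $\fA$ below appears in Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen~\cite{BRS}. Completing a
martingale by a Gaussian variable and telescoping is the classical method of Lindeberg and L\'evy
(see for instance~\cite{Bolthausen}), and the variance bound we use is a weak form of the
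Efron--Stein inequality~\cite{ES}. For Gaussian fluctuations in related settings we
mention~\cite{DP}, on the quenched law of the dual walk, and~\cite{Sau}, where a Poincar\'e
inequality controls a quadratic variation for the averaging process.

\subsection{Notation}

Throughout, $d\in\{1,2\}$. The weights $u_n(x,x+\cdot)$, $n\ge1$, $x\in\Z^d$, are i.i.d.\ random
probability vectors supported in $\{j\in\Z^d:|j|\le K\}$, for a fixed $K$. We regard $u_n$ as a
stochastic matrix, and $\cF_n$ is the $\sigma$-algebra generated by $u_1,\dots,u_n$. The RAP with
slope $\lambda\in\R^d$ is
\[
X_n=u_nX_{n-1},\qquad X_0(x)=x\cdot\lambda .
\]
Let $\theta_n(x)=\sum_y(y-x)u_n(x,y)$ be the local drift, and write $\V$ for variance. The
hypotheses are
\begin{equation}\label{hyp}
\E\,u_1(0,j)>0\ \text{ for }|j|\le1,\qquad \sigma^2:=\V(\theta_1(0)\cdot\lambda)>0,\qquad
\mathbb{P}\big(\max_j u_1(0,j)<1\big)>0 .
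\end{equation}
The last one only excludes the voter model.\footnote{It is implicit in~\cite{FPZ}, whose formulas
divide by $\fA$, and it is equivalent to $\fA>0$. It cannot be dropped: in the voter model the dual
walks coalesce when $d\le2$, so that $\widehat X_\infty\equiv0$ and Theorem~\ref{thm1} fails.}
We denote by $\widehat X_\infty$ the weak limit of the field $X_n-X_n(0)$, and by
\[
h(x)=\widehat X_\infty(x)-x\cdot\lambda
\]
its fluctuation. The constants $C$, and those implied by $O(\cdot)$, depend only on $\lambda$ and
the law of the weights.

We write $\int f$ for the average of $f(s)$ over $s\in[-\pi,\pi]^d$, and
$\hat\mu(s)=\sum_x\mu(x)e^{ix\cdot s}$. Let $\phi$ be the Fourier transform of $u_1(0,\cdot)$. Let
$H$ be the difference of two independent vectors with law $\E u_1(0,\cdot)$, let $Q$ be its
covariance matrix, and set
\[
\psi(s)=1-|\E\phi(s)|^2=\E[1-\cos(H\cdot s)] .
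\]
Since $H$ is bounded and equals each unit vector with positive probability, $Q$ is positive
definite and
\begin{equation}\label{psi}
\psi(s)\ge |s|^2/C,\qquad \psi(s)=\tfrac12\,s\cdot Qs+O(|s|^4)\qquad\text{on }[-\pi,\pi]^d .
\end{equation}
Define
\[
a(x)=\int\frac{1-\cos(x\cdot s)}{\psi(s)},\qquad
g=\frac{1-\E|\phi|^2}{\psi},\qquad \fA=\int g,\qquad \kappa=\frac{\sigma^2}{\fA}.
\]
We have $0\le g\le1$, because $|\E\phi|^2\le\E|\phi|^2\le1$. Also, $|\phi|<1$ almost everywhere
unless $u_1(0,\cdot)$ is a point mass. Hence $0<\fA\le1$. Expanding $|\phi|^2$ gives
$\fA=\E\sum_{j,k}u_1(0,j)u_1(0,k)a(j-k)$, which is the constant of the same name in~\cite{FPZ}.

Let $\cP_x=|x|$ if $d=1$, and $\cP_x=\log^+|x|=\log\max\{|x|,1\}$ if $d=2$. The function $a$ is the
potential kernel of the random walk with step $H$, and it satisfies
\begin{equation}\label{kernel}
a(x)=b\,\cP_x+O(1),\qquad\text{where }\
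b=\begin{cases}1/Q,& d=1,\\ 1/(\pi\sqrt{\det Q}),& d=2.\end{cases}
\end{equation}
This is classical (see~\cite[Section~4.4]{LL}); the few lines of calculus needed are in
Appendix~\ref{app}. We put $c=2\kappa b$.

A \emph{charge} is a finitely supported function $\nu:\Z^d\to\R$ with $\sum_x\nu(x)=0$. We write
$\langle\nu,f\rangle=\sum_x\nu(x)f(x)$, and $\|\nu\|_p$ for the $\ell^p$ norm. The \emph{energy} of
$\nu$ is
\begin{equation}\label{energy}
\cE(\nu)=\int\frac{|\hat\nu|^2}{\psi}=-\sum_{x,y}\nu(x)\nu(y)\,a(x-y).
\end{equation}
The two expressions agree because $\sum_x\nu(x)=0$ implies
$|\hat\nu(s)|^2=-\sum_{x,y}\nu(x)\nu(y)[1-\cos((x-y)\cdot s)]$. In particular
$0\le\cE(\nu)<\infty$.

\subsection{Main results}

Theorems~\ref{thm1} and~\ref{thm2} below are the two theorems of~\cite{FPZ}, with one addition (the
last assertion of Theorem~\ref{thm2}(i)) and one correction (see Remark~\ref{rem}).

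\begin{theorem}\label{thm1}
As $|x|\to\infty$,
\[
\frac{\widehat X_\infty(x)-x\cdot\lambda}{\sqrt{\cP_x}}\overset{d}{\longrightarrow}\mathcal N(0,c).
\]
\end{theorem}

Both theorems come from the next two propositions. The first identifies the variance of a linear
combination of heights, and the second bounds its distance from a Gaussian variable.

\begin{proposition}\label{prop1}
The weak limit $\widehat X_\infty$ exists. For every charge $\nu$, the variable
$\langle\nu,h\rangle$ has mean zero and variance $\kappa\,\cE(\nu)$.
\end{proposition}

\begin{proposition}\label{prop2}
For every charge $\nu$,
\[
\Big|\E\,e^{i\langle\nu,h\rangle}-e^{-\kappa\cE(\nu)/2}\Big|\le C\,\|\nu\|_1\,\cE(\nu).
\]
\end{proposition}

\begin{theorem}\label{thm2}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d=1$ and $Z_n(t)=h(\lfloor nt\rfloor)/\sqrt{cn}$, $t\ge0$. The finite dimensional
distributions of $Z_n$ converge to those of standard Brownian motion. Moreover, the linear
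interpolation of $Z_n$ between the points of $n^{-1}\Z$ converges in law to Brownian motion in
$C[0,\infty)$.

\item[(ii)] Let $d=2$. For $z\in\Z^2$ and $n\ge2$, let $\tilde x_n(z)=(n^{|z(1)|},n^{|z(2)|})$ and
$Z_n(z)=h(\tilde x_n(z))/\sqrt{c\log n}$. The finite dimensional distributions of $Z_n$ converge to
those of the centered Gaussian field with covariance
\[
\Gamma(z,w)=\tfrac12\big(|z|_\infty+|w|_\infty-\rho(z,w)\big).
\]
Here $|z|_\infty=\max\{|z(1)|,|z(2)|\}$ and, with $\max\emptyset=0$,
\[
\rho(z,w)=\max\big\{\max\{|z(m)|,|w(m)|\}:\ m\in\{1,2\},\ |z(m)|\ne|w(m)|\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
We have $\Gamma(z,z)=|z|_\infty$, and $\Gamma(z,w)=\frac12\min\{|z|_\infty,|w|_\infty\}$ whenever
$\rho(z,w)=\max\{|z|_\infty,|w|_\infty\}$, for instance when $|z|_\infty\ne|w|_\infty$. These are
the values given in~\cite{FPZ}. The second is stated there for all $z\ne w$, but it fails for the
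remaining pairs, for which the leading terms of $\tilde x_n(z)-\tilde x_n(w)$ cancel. For example,
if $z=(2,0)$ and $w=(2,1)$, the two sites are at distance $n-1$. Since $h$ has stationary
increments, Theorem~\ref{thm1} gives $Z_n(z)-Z_n(w)\to\mathcal N(0,1)$ in law. This forces
$\Gamma(z,w)=3/2$ rather than $1$.
\end{remark}

Propositions~\ref{prop1} and~\ref{prop2} are proved in Sections~\ref{sec_prop1}
and~\ref{sec_prop2}. Section~\ref{sec_cor} turns the latter into a limit theorem for arbitrary
sequences of sites, from which the theorems are read off in Section~\ref{sec_thms}.
Appendix~\ref{app} contains the proof of~\eqref{kernel}.

\section{Proof of Proposition \ref{prop1}}\label{sec_prop1}

If $\mu$ is a charge, so is $\mu u_1=\sum_x\mu(x)u_1(x,\cdot)$, and $\|\mu u_1\|_1\le\|\mu\|_1$. We
begin with the effect of this single step. For a deterministic charge $\mu$, put
\begin{equation}\label{step}
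W=\langle\mu u_1-\mu,X_0\rangle=\sum_x\mu(x)\,\theta_1(x)\cdot\lambda,\qquad
\Delta=\cE(\mu u_1)-\cE(\mu).
\end{equation}

\begin{lemma}\label{lem_means}
We have $\E W=0$, $\E W^2=\sigma^2\|\mu\|_2^2$ and $\E\Delta=-\fA\|\mu\|_2^2$. In particular,
$\E[W^2+\kappa\Delta]=0$.
\end{lemma}

\begin{proof}
The first two identities hold because the $\theta_1(x)$ are i.i.d.\ and $\sum_x\mu(x)=0$. For the
third, note that $\widehat{\mu u_1}(s)=\sum_x\mu(x)e^{ix\cdot s}\phi_x(s)$, where the $\phi_x$ are
independent copies of $\phi$. This sum has mean $\hat\mu\,\E\phi$ and variance
$(\E|\phi|^2-|\E\phi|^2)\|\mu\|_2^2=\psi(1-g)\|\mu\|_2^2$. Since $|\E\phi|^2=1-\psi$, we get
\begin{equation}\label{fourier}
\frac{\E|\widehat{\mu u_1}|^2}{\psi}=\frac{|\hat\mu|^2}{\psi}-|\hat\mu|^2+(1-g)\|\mu\|_2^2 .
\end{equation}
Now integrate, using Parseval's identity $\int|\hat\mu|^2=\|\mu\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
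Fix a charge $\nu$ and, for $n\ge0$, let
\[
\nu_n=\nu u_1\cdots u_n,\qquad M_n=M_n(\nu)=\langle\nu_n-\nu,X_0\rangle,\qquad
r_n=\E\|\nu_n\|_2^2 .
\]
As $u_{n+1}$ is independent of $\cF_n$, Lemma~\ref{lem_means} applies conditionally on $\cF_n$, with
$\mu=\nu_n$. It shows that $M_n$ is a centered martingale, and that
\begin{equation}\label{balance}
\E M_n^2=\sigma^2\sum_{k<n}r_k,\qquad \E\,\cE(\nu_n)=\cE(\nu)-\fA\sum_{k<n}r_k .
\end{equation}
Energies are nonnegative, so $R:=\sum_{k\ge0} r_k$ is finite. Thus $r_n\to0$, and $M_n$ converges in
$L^2$ to a limit $M_\infty(\nu)$, which is linear in $\nu$.

Next we check that all the energy is eventually spent. Let $f_n=\E|\hat\nu_n|^2/\psi$.
By~\eqref{fourier}, $f_{n+1}\le f_n+r_n$, so every $f_n$ is bounded by the integrable function
$f_0+R$. Since $\int\psi f_n=r_n$, for every $\delta>0$ we have
\[
\E\,\cE(\nu_n)=\int f_n\le\int(f_0+R)\mathbf 1_{\{\psi<\delta\}}+\frac{r_n}{\delta}.
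\]
Letting $n\to\infty$ and then $\delta\to0$, and returning to~\eqref{balance}, we obtain
\begin{equation}\label{spent}
\E\,\cE(\nu_n)\to0,\qquad \sum_{k\ge0}r_k=\frac{\cE(\nu)}{\fA},\qquad
\E M_\infty(\nu)^2=\kappa\,\cE(\nu).
\end{equation}

Finally, $X_n=u_n\cdots u_1X_0$ has the law of $u_1\cdots u_nX_0$. Therefore the field
$(X_n(x)-X_n(0)-x\cdot\lambda)_x$ has the law of $(M_n(\delta_x-\delta_0))_x$. So
$\widehat X_\infty$ exists, and from now on we may take $h(x)=M_\infty(\delta_x-\delta_0)$. By
linearity, $\langle\nu,h\rangle=M_\infty(\nu)$ for every charge $\nu$.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec_prop2}

We need to know that a single step is small when the charge is small.

\begin{lemma}\label{lem_bounds}
The variables in~\eqref{step} satisfy
\[
|W|\le C\|\mu\|_1,\qquad |\Delta|\le C\|\mu\|_1^2,\qquad \E\Delta^2\le C\|\mu\|_1^2\|\mu\|_2^2 .
\]
\end{lemma}

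\begin{proof}
The first bound follows from $|\theta_1(x)|\le K$. By the second formula in~\eqref{energy},
\[
\Delta=\sum_{x,y}\mu(x)\mu(y)\beta(x,y),\qquad
\beta(x,y)=\sum_{x',y'}u_1(x,x')u_1(y,y')\big[a(x-y)-a(x'-y')\big].
\]
Only terms with $|(x-y)-(x'-y')|\le2K$ contribute to $\beta(x,y)$. Since $x\mapsto\cP_x$ is
Lipschitz, \eqref{kernel} shows that $|\beta(x,y)|\le L$ for a constant $L$. This gives the second
bound.

Now $\beta(x,y)$ depends only on rows $x$ and $y$ of $u_1$. Hence changing row $x$ alone changes
$\Delta$ by at most $c_x=4L|\mu(x)|\,\|\mu\|_1$. The rows are independent. Revealing one at a time
those indexed by the support of $\mu$, we write $\Delta-\E\Delta$ as a sum of martingale
differences bounded by the numbers $c_x$. By orthogonality,
\[
\V(\Delta)\le\sum_xc_x^2=16L^2\|\mu\|_1^2\|\mu\|_2^2 .
\]
It remains to add $(\E\Delta)^2=\fA^2\|\mu\|_2^4\le\|\mu\|_1^2\|\mu\|_2^2$.
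\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $\varepsilon=\|\nu\|_1$. By Proposition~\ref{prop1}, both $\E e^{i\langle\nu,h\rangle}$ and
$e^{-\kappa\cE(\nu)/2}$ are within $\kappa\cE(\nu)/2$ of $1$, so we may assume that
$\varepsilon\le1$.

Consider first a deterministic charge $\mu$ with $\|\mu\|_1\le\varepsilon$. Then $W$ and $\Delta$
are bounded by a constant, and Taylor's formula gives
\[
e^{iW-\kappa\Delta/2}=1+iW-\tfrac12\big(W^2+\kappa\Delta\big)+O\big(|W|^3+|W\Delta|+\Delta^2\big).
\]
By Lemma~\ref{lem_means}, $W$ and $W^2+\kappa\Delta$ have mean zero. By Lemmas~\ref{lem_means}
and~\ref{lem_bounds}, each of the three error terms has mean at most $C\varepsilon\|\mu\|_2^2$ (for
the middle one, use the Cauchy--Schwarz inequality). Hence
\begin{equation}\label{onestep}
\big|\E\,e^{iW-\kappa\Delta/2}-1\big|\le C\varepsilon\|\mu\|_2^2 .
\end{equation}

Now let
\[
G_n=\exp\big(iM_n-\kappa\,\cE(\nu_n)/2\big).
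\]
We have $|G_n|\le1$ and $\|\nu_n\|_1\le\varepsilon$. Given $\cF_n$, the ratio $G_{n+1}/G_n$ has the
law of $e^{iW-\kappa\Delta/2}$ with $\mu=\nu_n$. So~\eqref{onestep} yields
$|\E G_{n+1}-\E G_n|\le C\varepsilon r_n$. Summing and using~\eqref{spent}, we find
\[
|\E G_n-G_0|\le C\varepsilon\,\cE(\nu)/\fA\qquad\text{for all }n .
\]
Here $G_0=e^{-\kappa\cE(\nu)/2}$. Moreover $M_n\to\langle\nu,h\rangle$ in $L^2$ and
$\cE(\nu_n)\to0$ in $L^1$, so that $\E G_n\to\E e^{i\langle\nu,h\rangle}$.
\end{proof}

\section{Corollary of Proposition \ref{prop2}}\label{sec_cor}

\begin{corollary}\label{cor}
Let $x_n^1,\dots,x_n^k\in\Z^d$ and $L_n\to\infty$ be such that the limits
\[
\Gamma_{j,l}=\lim_{n\to\infty}\frac{\cP_{x_n^j}+\cP_{x_n^l}-\cP_{x_n^j-x_n^l}}{2L_n},
\qquad 1\le j,l\le k,
\]
exist and are finite. Then $(h(x_n^1),\dots,h(x_n^k))/\sqrt{cL_n}$ converges in law to the centered
Gaussian vector with covariance matrix $(\Gamma_{j,l})$.
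\end{corollary}

\begin{proof}
Given $\alpha\in\R^k$, take $\nu=(cL_n)^{-1/2}\sum_j\alpha_j(\delta_{x_n^j}-\delta_0)$. Then
$\|\nu\|_1\to0$ as $n\to\infty$. By~\eqref{energy}, \eqref{kernel} and $c=2\kappa b$,
\[
\kappa\,\cE(\nu)=\sum_{j,l}\alpha_j\alpha_l\,\frac{a(x_n^j)+a(x_n^l)-a(x_n^j-x_n^l)}{2bL_n}
\longrightarrow\sum_{j,l}\alpha_j\alpha_l\Gamma_{j,l}.
\]
Since $h(0)=0$, the characteristic function of our vector at $\alpha$ is
$\E e^{i\langle\nu,h\rangle}$. By Proposition~\ref{prop2}, it converges to
$\exp(-\frac12\sum_{j,l}\alpha_j\alpha_l\Gamma_{j,l})$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec_thms}

\begin{proof}[Proof of Theorem \ref{thm1}]
Along any sequence with $|x_n|\to\infty$, apply Corollary~\ref{cor} with $k=1$ and
$L_n=\cP_{x_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $d=1$]
Apply Corollary~\ref{cor} with $x_n^j=\lfloor nt_j\rfloor$ and $L_n=n$. Then
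$\Gamma_{j,l}=\frac12(t_j+t_l-|t_j-t_l|)=\min\{t_j,t_l\}$, which proves the convergence of the
finite dimensional distributions.

For the additional assertion, let $x\ne y$ and $Y=(h(x)-h(y))/\sqrt{|x-y|}$. The variance
$v=2\kappa a(x-y)/|x-y|$ of $Y$ is bounded, by~\eqref{kernel}. Proposition~\ref{prop2} with
$\nu=t(\delta_x-\delta_y)/\sqrt{|x-y|}$ gives $\E\cos(tY)=1-vt^2/2+O(t^3)$ for $t>0$, uniformly in
$x$ and $y$. Hence
\[
\E(1-\cos tY)^2=\tfrac32-2\,\E\cos(tY)+\tfrac12\,\E\cos(2tY)=O(t^3).
\]
By scaling, $\int_0^\infty(1-\cos tY)^2\,t^{-7/2}dt$ is a positive constant times $|Y|^{5/2}$, so
\[
\E|Y|^{5/2}\le C\int_0^\infty\min\{t^3,1\}\,t^{-7/2}\,dt\le C .
\]
That is, $\E|h(x)-h(y)|^{5/2}\le C|x-y|^{5/4}$. The interpolated process $\bar Z_n$ therefore
satisfies
\[
\E|\bar Z_n(t)-\bar Z_n(t')|^{5/2}\le C|t-t'|^{5/4}
\]
when $t,t'$ are both grid points or lie in the same cell, and then for all $t,t'\ge0$ by the
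triangle inequality. Together with $\bar Z_n(0)=0$, this is Kolmogorov's criterion for tightness in
$C[0,\infty)$, as $5/4>1$ (see~\cite[Problem~2.4.11]{KS}). Since $\bar Z_n(t)-Z_n(t)\to0$ in $L^2$
for each $t$, the limit is Brownian motion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $d=2$]
The $m$-th coordinate of $\tilde x_n(z)-\tilde x_n(w)$ vanishes if $|z(m)|=|w(m)|$. Otherwise its
modulus is asymptotic to $n^{\max\{|z(m)|,|w(m)|\}}$. Hence
\[
\frac{\cP_{\tilde x_n(z)-\tilde x_n(w)}}{\log n}\to\rho(z,w),\qquad\text{and similarly}\qquad
\frac{\cP_{\tilde x_n(z)}}{\log n}\to|z|_\infty .
\]
Apply Corollary~\ref{cor} with $x_n^j=\tilde x_n(z_j)$ and $L_n=\log n$.
\end{proof}

\appendix

\section{Asymptotics of the potential kernel}\label{app}

\begin{proof}[Proof of \eqref{kernel}]
We may assume that $x\ne0$. By~\eqref{psi}, the function $1/\psi(s)-2/(s\cdot Qs)$ is bounded on
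$[-\pi,\pi]^d$, and $1/\psi$ is bounded there outside the unit ball. So
\[
a(x)=\frac{2}{(2\pi)^d}\int_{|s|\le1}\frac{1-\cos(x\cdot s)}{s\cdot Qs}\,ds+O(1).
\]
If $d=1$, extending the integral to $\R$ costs $O(1)$, and
$\int_\R(1-\cos xs)s^{-2}\,ds=\pi|x|$ gives the result.

If $d=2$, polar coordinates turn the main term into
\[
\frac1{2\pi^2}\int_{|e|=1}\bigg(\int_0^{|x\cdot e|}\frac{1-\cos r}{r}\,dr\bigg)\frac{de}{e\cdot Qe},
\]
where $de$ is arc length. The inner integral is $\log^+|x\cdot e|+O(1)$. If $\gamma$ is the angle
between $x$ and $e$, then $0\le\log|x|-\log^+|x\cdot e|\le-\log|\cos\gamma|$, and the right hand
side is integrable in $\gamma$. We may thus replace the inner integral by $\log|x|$ at a cost of
$O(1)$. Finally, $\int_{|e|=1}de/(e\cdot Qe)$ is twice the area of the ellipse $\{s\cdot Qs\le1\}$,
that is, $2\pi/\sqrt{\det Q}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BRS}
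M.~Bal\'azs, F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
The random average process and random walk in a space-time random environment in one dimension.
\emph{Comm. Math. Phys.} 266 (2006), 499--545.

\bibitem{Bolthausen}
E.~Bolthausen.
Exact convergence rates in some martingale central limit theorems.
\emph{Ann. Probab.} 10 (1982), 672--688.

\bibitem{DP}
H.~Drillick and S.~Parekh.
Random walks in space-time random media in all spatial dimensions: the full subcritical
fluctuation regime. arXiv:2510.22155 (2025).

\bibitem{ES}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
\emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{FF}
P.~A.~Ferrari and L.~R.~G.~Fontes.
Fluctuations of a surface submitted to a random average process.
\emph{Electron. J. Probab.} 3 (1998), paper no.~6, 1--34.

\bibitem{FPZ}
L.~R.~Fontes, M.~Pent\'on Machado and L.~Zuazn\'abar.
Scaling limit of an equilibrium surface under the Random Average Process.
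arXiv:2310.04252 (2023).

\bibitem{KS}
I.~Karatzas and S.~E.~Shreve.
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{LL}
G.~F.~Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Sau}
F.~Sau.
Tiny fluctuations of the averaging process around its degenerate steady state.
arXiv:2403.02032 (2024).

\end{thebibliography}

\end{document}
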